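\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\et}{\eta}
\newcommand{\te}{\theta}
\newcommand{\io}{\iota}
\newcommand{\ld}{\lambda}
\newcommand{\sm}{\sigma}
\newcommand{\kp}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\om}{\omega}
\newcommand{\ta}{\tau}
\newcommand{\Gm}{\Gamma}
\newcommand{\Ld}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Te}{\Theta}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
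\newcommand{\Nz}{{\mathbb{Z}}_{\geq 0}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\OP}[1]{{\mathcal{O}}_{#1}^{p}}
\newcommand{\Fr}{F^p_{\mathrm{r}}}
\newcommand{\Bu}{B^p_{\mathrm{u}}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Embedding theorems]{The embedding theorems of Kirchberg
 and Pimsner-Voiculescu for $L^p$~operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For $p \neq 2,$ Kirchberg's embedding theorem and the AF embedding
theorem of Pimsner and Voiculescu are known to fail for $L^p$~operator
algebras and unital contractive homomorphisms.
We prove $L^p$~versions of both theorems for isomorphic embeddings.
For every $p \in [1, \infty),$ a Banach algebra embeds in the
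$L^p$~Cuntz algebra $\OP{2}$ if and only if it is separable and embeds in
the $l^p$~uniform Roe algebra of a bounded geometry space with property~A.
In particular, $\OP{2} \otimes_p \OP{2}$ embeds unitally in~$\OP{2},$
and $\OP{2}$ contains a copy of the $L^p$~operator algebra of every
second countable amenable Hausdorff \'etale groupoid.
For $p \in (1, \infty)$ we also prove:
\begin{itemize}
\item
A countable group is exact if and only if its reduced $L^p$~operator
algebra embeds completely isomorphically in~$\OP{2}.$
\item
The $L^p$~operator crossed product by a minimal homeomorphism of an
infinite compact metric space, for example an irrational rotation,
embeds unitally in a spatial $L^p$~AF algebra.
\end{itemize}
\end{abstract}

\maketitle

In \cite{PhCz}, \cite{PhSm}, and~\cite{PhAm}, Phillips developed analogs
of Cuntz algebras and UHF algebras acting on $L^p$~spaces.
He showed that they have several of the properties on which the structure
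theory of nuclear C*-algebras is built.
The algebras $\OP{d}$ are purely infinite, simple, and amenable,
and the spatial $L^p$~UHF algebras are simple and amenable and have
approximately inner tensor flip.
One would like to know which of the main theorems of that structure theory
survive.
We consider two of them.
The first is Kirchberg's theorem that every separable exact C*-algebra
embeds in~${\mathcal{O}}_2$ (Theorem~2.8 of~\cite{KP}).
The second is the embedding of the irrational rotation algebras
in AF algebras~\cite{PV}, which Pimsner~\cite{Pm} extended to a class
containing all crossed products by minimal homeomorphisms.

The known results for $p \neq 2$ are negative.
Answering a question of Phillips, Choi, Gardella, and Thiel proved that
$\OP{2} \otimes_p \OP{2}$ is not isometrically isomorphic to~$\OP{2}$
(Theorem~C of~\cite{CGT}).
Gardella and Gundelach then proved that there is no unital contractive
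homomorphism from $\OP{2} \otimes_p \OP{2}$ to~$\OP{2},$ and, for $p > 1,$
none from an $L^p$~irrational rotation algebra to a spatial $L^p$~AF algebra
(Corollaries D and~B of~\cite{GG}).
They concluded that Kirchberg's theorem has no $L^p$~analog.

We show that these failures are due to the requirement of contractivity.
As in~\cite{PhAm}, isomorphisms of Banach algebras need not be isometric.
Accordingly, an \emph{embedding} is a continuous homomorphism
which is bounded below.

Our main result is Theorem~\ref{T_Main}.
Let $p \in [1, \infty),$ let $X$ be a bounded geometry space with Yu's
property~A, and let $A$ be a separable closed subalgebra of
the $l^p$~uniform Roe algebra of~$X.$
Then the infinite amplification of~$A$ is similar to a subalgebra
of~$\OP{2},$ and the condition number of the similarity is bounded by
an absolute constant.
Since $\OP{2}$ is itself such an algebra,
this determines the closed subalgebras of $\OP{2}$ up to isomorphism
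(Corollary~\ref{C_Char}).
They include $\OP{2} \otimes_p \OP{2},$
the algebras of second countable amenable Hausdorff \'etale groupoids,
and the reduced algebras $\Fr (\Gm)$ of countable exact groups
(Corollary~\ref{C_Ex}).
For $p > 1,$ exactness plays the same role as in the C*~case:
$\Fr (\Gm)$ embeds completely isomorphically in~$\OP{2}$
only if $\Gm$ is exact (Theorem~\ref{T_Exact}).
Also for $p > 1,$ crossed products by minimal homeomorphisms
embed in spatial $L^p$~AF algebras (Theorem~\ref{T_AF}).
We claim nothing new for $p = 2.$

The C*~proofs use infinitely many successive unitary conjugations.
When $p \neq 2,$ the rotations from which these unitaries are made are not
isometric, and one expects their norms to multiply.
For infinite tensor products of diagonal similarities this does happen,
and it is the source of the nonisomorphism in Theorem~4.10 of~\cite{PhAm}.
We avoid it in two ways.
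First, suitably normalized rotations which act along a chain of
coordinates have uniformly bounded products (Lemma~\ref{L_Chain}).
Second, all other nonisometric operations are performed on averages over
many randomly chosen chains.
Only a small part of such an average is ever disturbed again,
so the errors form a geometric series.

Several ingredients are borrowed.
Slowly varying rotations are Berg's technique~\cite{Bg}, which also
underlies \cite{PV} and~\cite{Pm}.
The plan of first placing a representation inside a corner,
and then absorbing what is left over,
is modeled on Kirchberg's work on subquotients~\cite{Kr}.
The absorption is an Eilenberg swindle, as in Voiculescu's theorem,
of which Boedihardjo gave an $l^p$~version~\cite{Bd}.
Our random partitions use a device of Broder~\cite{Br};
for related consequences of property~A, see~\cite{El}.
The end of the proof of Theorem~\ref{T_Exact} adapts the passage from
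operator norm localization to uniform local amenability in~\cite{BNSWW}.

Section~\ref{Sec_Pre} contains the definitions and the consequence of
property~A which we use.
In Section~\ref{Sec_Sim} we prove the estimate for chains of rotations,
and a criterion for operators to be similar to elements of~$\OP{2}.$
The criterion is verified in Section~\ref{Sec_O2}.
Section~\ref{Sec_Exact} gives the converse for groups,
and Section~\ref{Sec_AF} treats AF embeddings.

\section{$L^p$~Cuntz algebras and spaces with property~A}\label{Sec_Pre}

We begin with notation and the algebras involved.
We then show that property~A allows one to copy most of any finite set,
piece by piece, into one fixed finite set.

\begin{ntn}\label{N_Basic}
Let $p \in [1, \infty),$ and let $q$ be the conjugate exponent.
If $p = 1,$ we take $t^{1/q} = 1$ for all $t \geq 0.$
We write $L (E)$ for the bounded operators on a Banach space~$E.$
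Countable sets carry counting measure, and we identify
$l^p (X) \otimes_p l^p (Y)$ with $l^p (X \times Y).$
Bounded functions on $X$ act on $l^p (X)$ by multiplication,
and $1_F$ is the characteristic function of~$F.$
A partial bijection $v$ is identified with the operator which sends $\dt_x$
to $\dt_{v (x)}$ if $x \in \dom (v),$ and to zero otherwise.
Its inverse is written~$v^*$; as an operator, it is the transpose of~$v.$
\end{ntn}

\begin{dfn}\label{D_O2}
Define injections $s_1, s_2 \colon \Nz \to \Nz$ by $s_1 (n) = 2 n$
and $s_2 (n) = 2 n + 1.$
Then $\OP{2}$ is the closed subalgebra of $L (l^p (\Nz))$ generated by
$s_1,$ $s_2,$ $s_1^*,$ and~$s_2^*.$
The algebra $\OP{d}$ is obtained in the same way from the maps
$n \mapsto d n + j$ for $0 \leq j < d.$
\end{dfn}

By Theorem~8.7 of~\cite{PhCz}, all spatial representations of the Leavitt
algebra $L_d$ generate isometrically isomorphic algebras,
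so this agrees with the usual definition.

The maps $w_j = s_1^j s_2,$ for $j \in \Nz,$ have disjoint ranges and
satisfy $w_j (n) > n$ for all~$n.$
For $m \in \N,$ the ranges of $w_0, \ldots, w_{m - 2}, s_1^{m - 1}$
partition~$\Nz.$
These $m$ operators therefore define an isometric bijection
$l^p (\{ 1, \ldots, m \} \times \Nz) \to l^p (\Nz)$
which conjugates $M_m (\OP{2})$ onto~$\OP{2}.$

\begin{dfn}\label{D_Roe}
A \emph{bounded geometry space} is a nonempty countable set $X$ with a
metric~$d,$ allowed to take the value~$\infty,$ whose closed balls satisfy
$\sup_{x} \card (B (x, R)) < \infty$ for all $R < \infty.$
It has \emph{property~A}~\cite{Yu} if for all $R < \infty$ and $\ep > 0$
there are $r < \infty$ and nonempty finite sets
$A_x \subset B (x, r) \times \N$ such that
\[
\card (A_x \triangle A_y) \leq \ep \card (A_x \cup A_y)
\qquad {\mbox{whenever $d (x, y) \leq R.$}}
\]
An operator on $l^p (X)$ has \emph{finite propagation} if $d$ is bounded on
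the support of its matrix.
The \emph{$l^p$~uniform Roe algebra} $\Bu (X)$ is the closure in
$L (l^p (X))$ of the set of such operators.
A \emph{partial translation} is a partial bijection of $X$
with finite propagation.
\end{dfn}

Property~A is equivalent to the existence, for all $R$ and~$\ep,$
of probability measures $\nu_x$ on $B (x, r),$ for some~$r,$ with
$\| \nu_x - \nu_y \|_1 \leq \ep$ whenever $d (x, y) \leq R$
(Lemma~3.5 of~\cite{HR}).
Trees of bounded degree have property~A, and so do their finite products.
A countable group with a proper right invariant metric has property~A
if and only if it is exact.
See Chapter~5 of~\cite{BO} for these facts.

\begin{lem}\label{L_Gen}
Let $X$ be a bounded geometry space.
Every separable subset of $\Bu (X)$ is contained in the closed linear span
of countably many partial translations.
\end{lem}

\begin{proof}
By bounded geometry, $\{ (x, y) \colon d (x, y) \leq R \}$ is a finite
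disjoint union of graphs of partial translations.
So an operator with finite propagation is a finite sum of operators $f v,$
with $f$ a bounded function and $v$ a partial translation.
Now $f$ is a uniform limit of simple functions,
and $1_F v$ is a partial translation for every $F \subset X.$
\end{proof}

\begin{dfn}\label{D_Chart}
Let $S$ be a finite set of partial translations of $X$ with $S^* = S.$
\begin{enumerate}
\item
A function $f$ on $X$ is \emph{$(S, \dt)$-slow} if
$| f (v (x)) - f (x) | \leq \dt$ for all $v \in S$ and $x \in \dom (v).$
\item
Let $F \subset X.$
An \emph{$S$-chart into~$F$} is a pair $(c, \ps),$ in which
$\ps = (\ps', \ps'')$ is an injection from a finite subset of $X$ to
$F \times \Nz$ and $c \colon X \to [0, 1]$ is supported in $\dom (\ps),$
with the following property.
If $c (x) \neq 0$ and $v \in S,$ then $x \in \dom (v)$ if and only if
$\ps' (x) \in \dom (v),$ and in this case $v (x) \in \dom (\ps)$ and
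$\ps (v (x)) = \big( v (\ps' (x)), \, \ps'' (x) \big).$
\end{enumerate}
\end{dfn}

In terms of operators, an $S$-chart satisfies
\begin{equation}\label{Eq_Chart}
(v \otimes 1) \ps b = \ps v b
\andeqn
\ps^* \ps v b = v b
\end{equation}
for all $v \in S$ and all functions $b$ supported in $\supp (c).$

Let $d_S$ be the path metric of the graph in which $x$ is joined
to $v (x)$ for $v \in S.$
If $F \subset X$ is finite, then
$x \mapsto \max (0, \, 1 - \dt d_S (x, F))$ is a finitely supported
$(S, \dt)$-slow function which is equal to $1$ on~$F.$

In the next lemma, it is essential that $F$ does not depend on~$F'.$

\begin{lem}\label{L_Tile}
Let $X$ be a bounded geometry space with property~A, let $S$ be as in
Definition~\ref{D_Chart}, and let $\dt, \ep > 0.$
Then there is a finite set $F \subset X$ such that, for every finite set
$F' \subset X,$ there is a nonempty finite family
$(c_{\om}, \ps_{\om})_{\om \in \Om}$ of $S$-charts into~$F$ for which
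every $c_{\om}$ is $(S, \dt)$-slow and
\[
\card \big( \{ \om \in \Om \colon c_{\om} (x) \neq 1 \} \big)
 \leq \ep \card (\Om)
\qquad {\mbox{for all $x \in F'.$}}
\]
\end{lem}

\begin{proof}
Choose an integer $l \geq 2 / \dt.$
Let $m$ bound the cardinalities of the $d_S$-balls of radius~$l,$
and choose $R$ such that $d_S (x, y) \leq l$ implies $d (x, y) \leq R.$
Apply property~A with $R$ and $\ep / m,$ getting $r$ and the sets~$A_x.$

Call $U, U' \subset X$ isomorphic if there is a bijection
$x \mapsto x'$ from $U$ to $U'$ such that, for $v \in S$ and $x, y \in U,$
we have $x \in \dom (v)$ if and only if $x' \in \dom (v),$
and $v (x) = y$ if and only if $v (x') = y'.$
The sets of diameter at most $2 r$ have bounded cardinality,
so fall into finitely many isomorphism classes.
Choose a representative of each class, and let $F$ be their union.

Given $F',$ choose a finitely supported $(S, \dt / 2)$-slow function
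$h \colon X \to [0, 1]$ which is equal to $1$ on~$F'.$
Let $Y$ be the finite set of points within $d_S$-distance $l$
of $\supp (h).$
Let $\Om$ be the set of total orders on $\bigcup_{x \in Y} A_x.$
For $\om \in \Om,$ partition $Y$ into \emph{tiles} by putting $x$ and $y$
in the same tile when $A_x$ and $A_y$ have the same least element.
Tiles have diameter at most $2 r.$
The proportion of $\om$ for which $x$ and $y$ are in different tiles is
$\card (A_x \triangle A_y) / \card (A_x \cup A_y).$

Number the tiles.
For $x \in Y$ let $\ps_{\om}'' (x)$ be the number of its tile,
and on each tile let $\ps_{\om}'$ be an isomorphism onto
the representative of that tile.
Let $B_{\om}$ consist of $X \setminus Y$ and all $x \in Y$ which have
a $d_S$-neighbor outside the tile of~$x.$
Set
\[
c_{\om} (x) = h (x) \min \big( 1, \, l^{-1} d_S (x, B_{\om}) \big).
\]
This function is $(S, \dt)$-slow.
It vanishes on~$B_{\om},$ so $(c_{\om}, \ps_{\om})$ is an $S$-chart
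into~$F.$
If $x \in F',$ then the $d_S$-ball of radius $l$ about $x$ is contained
in~$Y,$ and $c_{\om} (x) = 1$ whenever this ball lies in a single tile.
The proportion of $\om$ for which it does not is at most
$m \cdot \ep / m.$
\end{proof}

\section{Two constructions of similarities}\label{Sec_Sim}

This section contains the analytic part of the argument.
The usual rotation matrices have unbounded products in the situation of
Lemma~\ref{L_Chain} when $p \neq 2,$ so we adapt them to~$p.$

\begin{ntn}\label{N_Rot}
For $t \in [0, 1],$ set
\[
\af (t) = (1 - t^2)^{1/p},
\qquad
\bt (t) = (1 - t^2)^{1/q},
\andeqn
g (t) = \begin{pmatrix} \af (t) & - t \\ t & \bt (t) \end{pmatrix}.
\]
Then $g$ is continuous, $\det (g (t)) = 1,$ $g (0) = 1,$
and $g (1)$ sends the first standard basis vector to the second.
\end{ntn}

\begin{lem}\label{L_Chain}
Let $t_1, \ldots, t_n \in [0, 1].$
Let $g_i \in L \big( l^p (\{ 0, 1, \ldots, n \}) \big)$ act as $g (t_i)$
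on the coordinates $(i - 1, \, i),$ and as the identity on the others.
Then
\[
\| g_n \cdots g_2 g_1 \| \leq 3
\andeqn
\| (g_n \cdots g_2 g_1)^{-1} \| \leq 3.
\]
\end{lem}

\begin{proof}
Let $\xi = (\xi_0, \ldots, \xi_n).$
Set $y_0 = \xi_0$ and $y_i = t_i y_{i - 1} + \bt (t_i) \xi_i.$
Then
\begin{equation}\label{Eq_Chain}
g_n \cdots g_1 \xi
 = \big( \af (t_1) y_0, \, \ldots, \, \af (t_n) y_{n - 1}, \, y_n \big)
   - (t_1 \xi_1, \, \ldots, \, t_n \xi_n, \, 0).
\end{equation}
Since $\bt (t) \leq 2^{1/q} (1 - t)^{1/q},$ H\"older's inequality,
applied to the vector $\big( t_i^{1/q}, \, (1 - t_i)^{1/q} \big),$ gives
$| y_i |^p \leq t_i | y_{i - 1} |^p + 2^{p - 1} | \xi_i |^p.$
Summing over~$i,$ we get
\[
| y_n |^p + \sum_{i = 1}^n (1 - t_i) | y_{i - 1} |^p
 \leq 2^{p - 1} \| \xi \|^p.
\]
As $\af (t)^p \leq 2 (1 - t),$ the first vector on the right
in~(\ref{Eq_Chain}) has norm at most $2 \| \xi \|.$
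The first estimate follows.

Interchanging the two coordinates turns $g (t)^{-1}$ into $g (t).$
So reversing the order of $0, 1, \ldots, n$ turns
$g_1^{-1} \cdots g_n^{-1}$ into a product of the form just considered.
\end{proof}

\begin{ntn}\label{N_J}
Let $Z$ be a countable set, and set $E = l^p (Z \times \Nz).$
Regard operators on $E$ as $Z \times Z$ matrices over $L (l^p (\Nz)).$
Let $J$ be the norm closure of the set of matrices which have only finitely
many nonzero entries, all of them in~$\OP{2}.$
We call $T \in L (E)$ a \emph{left multiplier} if $T J \subset J,$
a \emph{right multiplier} if $J T \subset J,$
and a \emph{multiplier} if it is both.
For $z \in Z,$ set $e_z = 1_{\{ z \} \times \Nz}.$
\end{ntn}

Each of the three classes is a norm closed unital algebra.
An operator $T$ is a left multiplier if and only if $T e_z \in J$ for
all~$z,$ and a right multiplier if and only if $e_z T \in J$ for all~$z.$
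In particular, $v \otimes 1$ is a multiplier for every partial bijection $v$
of~$Z,$ and $1 \otimes b$ is a multiplier for every $b \in \OP{2}.$

\begin{prp}\label{P_Absorb}
Adopt Notation~\ref{N_J}.
Let $Z_0 \subset Z$ be finite and nonempty, and set
$P = 1_{Z_0 \times \Nz}.$
Let $C, \io, \kp \in L (E),$ and assume:
\begin{enumerate}
\item\label{P_Absorb_C}
$C$ is an invertible left multiplier, $C^{-1}$ is a right multiplier,
and $\| C^{\pm 1} \| \leq 3.$
\item\label{P_Absorb_I}
$\io$ and $\kp$ are multipliers of norm at most~$2,$ and $\kp \io = 1.$
\item\label{P_Absorb_Small}
$\| (1 - P) C \io \| \leq \frac{1}{24}.$
\end{enumerate}
Then there is an isomorphism $V \colon E \to P E$ with
$\| V \| \cdot \| V^{-1} \| \leq 10^6$ and the following property.
Let $v$ be a partial bijection of~$Z,$ set $a = v \otimes 1,$
and suppose that
\begin{equation}\label{Eq_ModJ}
C a C^{-1} - a \in J,
\qquad
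[\io, a] \in J,
\andeqn
[\kp, a] \in J.
\end{equation}
Then $V a V^{-1} \in P J P.$
\end{prp}

\begin{proof}
Set $N = 1 - P,$ and write $s_j$ for $1 \otimes s_j.$
The operators $s_j$ and $s_j^*$ commute with $N$ and with~$a.$
Define multipliers by
\begin{align*}
T_1 & = 1 - \io N \kp + \io s_2 N \kp, &
T_2 & = 12 \, \io s_1 N, \\
T_1' & = 1 - \io N \kp + \io s_2^* N \kp, &
T_2' & = \tfrac{1}{12} s_1^* N \kp.
\end{align*}
Set $U_j = C T_j$ and $U_j' = T_j' C^{-1}.$
These are left and right multipliers, respectively.
The equation $\kp \io = 1$ and the relations $s_i^* s_j = \dt_{i, j}$
and $s_1 s_1^* + s_2 s_2^* = 1$ give
\begin{equation}\label{Eq_Rel}
U_1' U_1 = 1, \quad
U_2' U_2 = N, \quad
U_1' U_2 = U_2' U_1 = 0, \quad
U_1 U_1' + U_2 U_2' = 1.
\end{equation}
We have $\| U_1 \| \leq 27,$ $\| U_1' \| \leq 27,$ $\| U_2 \| \leq 72,$
$\| U_2' \| \leq \frac{1}{2},$ and, by~(\ref{P_Absorb_Small}),
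$\| N U_2 \| \leq \frac{1}{2}.$
Since $U_2^n = U_2 (N U_2)^{n - 1},$ the Neumann series for
$(1 - U_2)^{-1}$ and $(1 - U_2')^{-1}$ both converge in norm.
Thus
\[
W = P (1 - U_2)^{-1}
\andeqn
W' = (1 - U_2')^{-1} P
\]
are a left multiplier of norm at most $145$
and a right multiplier of norm at most~$2.$
Set $V = W U_1$ and $V' = U_1' W'.$
Then $\| V \| \cdot \| V' \| \leq 145 \cdot 27^2 \cdot 2 < 10^6.$

For $b \in L (E),$ set $\rho (b) = U_1 b U_1' + U_2 b U_2'.$
Using $W U_2 = W - P$ and $U_2' W' = W' - P,$ we get
\begin{align}
V b V' & = W \rho (b) W' - (W - P) b (W' - P) \notag \\
& = W (\rho (b) - b) W' + W b P + P b W' - P b P. \label{Eq_Key}
\end{align}
Since $U_2 P = P U_2' = 0,$ we have $W P = P W' = P.$
Also $\rho (1) = 1.$
So $V V' = P.$
Next, $y = (1 - U_2)^{-1} U_1$ satisfies $y = U_1 + U_2 y.$
By~(\ref{Eq_Rel}), $U_1' y = 1$ and $U_2' y = N y.$
Therefore $(1 - U_2') y = P y = V,$ whence $W' V = y$ and $V' V = 1.$
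So $V \colon E \to P E$ is an isomorphism with inverse $V' |_{P E}.$

Now let $a$ satisfy~(\ref{Eq_ModJ}).
Since $P \in J,$ the multipliers $T_1$ and $T_2$ commute with $a$
modulo~$J.$
Thus $T_1 a T_1' + T_2 a T_2' - a \in J.$
Conjugating by~$C,$ and using $C J C^{-1} \subset J$ and~(\ref{Eq_ModJ}),
we get $\rho (a) - a \in J.$
Also $a P$ and $P a$ are in~$J.$
So, for $b = a,$ all four terms in~(\ref{Eq_Key}) are in~$J.$
\end{proof}

\section{Embeddings in $\OP{2}$}\label{Sec_O2}

We now construct the operators required in Proposition~\ref{P_Absorb}.
We take many copies of~$X,$ arranged in levels.
The operator $C$ carries most basis vectors in a large finite part of
each level down to the first level,
and $\io$ averages over the copies at a given level.

\begin{thm}\label{T_Main}
Let $p \in [1, \infty),$ let $X$ be a bounded geometry space with
property~A, and let $A \subset \Bu (X)$ be a separable closed subalgebra.
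Then there is an isomorphism $V \colon l^p (X \times \Nz) \to l^p (\Nz)$
such that $\| V \| \cdot \| V^{-1} \| \leq 10^6$ and
\[
V (a \otimes 1) V^{-1} \in \OP{2}
\qquad {\mbox{for all $a \in A.$}}
\]
In particular, $A$ embeds in~$\OP{2},$
unitally if $A$ contains the identity operator.
\end{thm}

\begin{proof}
By Lemma~\ref{L_Gen}, there are finite sets
$S_1 \subset S_2 \subset \cdots$ of partial translations,
with $S_k^* = S_k,$ such that $A$ is contained in the closed linear span of
$S_{\infty} = \bigcup_k S_k.$

\emph{Step~1: the levels.}
Set $\ep = 144^{-p}.$
Choose $\dt_k > 0$ such that, whenever $| t - t' | \leq \dt_k,$
the entries of $g (t) - g (t')$ have absolute value at most~$2^{-k}.$
Apply Lemma~\ref{L_Tile} with $S_k,$ $\dt_k,$ and $2^{-k} \ep,$
getting a finite set~$F_k^{(0)}.$
Starting with $F_0 = \varnothing,$ recursively choose finitely supported
$(S_k, 4^{-k})$-slow functions $h_k \colon X \to [0, 1]$ and nonempty finite
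sets $F_k$ such that
\[
h_k |_{F_{k - 1}} = 1,
\qquad
F_k^{(0)} \cup \supp (h_k) \subset F_k,
\andeqn
\bigcup_{k = 1}^{\infty} F_k = X.
\]
Let $(c_{\om}, \ps_{\om})_{\om \in \Om_k}$ be the family of $S_k$-charts
into $F_k$ which Lemma~\ref{L_Tile} provides for $F' = F_{k + 1}.$

Let $\Te_1$ be a one point set, set $\Te_{k + 1} = \Te_k \times \Om_k,$
and let $\Te$ be the disjoint union of the sets~$\Te_k.$
Use Notation~\ref{N_J} with $Z = \Te \times X.$
A point $(\te, x)$ or $(\te, x, n)$ has \emph{level}~$k$ if $\te \in \Te_k.$
Set $Z_0 = \Te_1 \times F_1$ and $P = 1_{Z_0 \times \Nz}.$
For $a \in L (l^p (X)),$ set $\pi (a) = 1 \otimes a \otimes 1 \in L (E).$
From the injections $w_j$ following Definition~\ref{D_O2}, select
$w_{\te}$ and $w_{\te, i},$ for $\te \in \Te$ and $i \in \Nz,$
all distinct.

\emph{Step~2: the operator~$C.$}
Let $k \in \N.$
For $\te = (\te', \om) \in \Te_{k + 1},$ $x \in \dom (\ps_{\om}),$
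and $n \in \Nz,$ set
\[
u_k (\te, x, n)
 = \big( \te', \, \ps_{\om}' (x), \, w_{\te, \ps_{\om}'' (x)} (n) \big)
\andeqn
c_k (\te, x, n) = c_{\om} (x).
\]
Extend $c_k$ by zero to $Z \times \Nz.$
Then $u_k$ is a partial bijection from level $k + 1$ to level~$k,$
and $u_k, u_k^* \in J.$
Let $R_k$ act as $g (c_k (z))$ on each pair of coordinates
$(z, u_k (z))$ with $z \in \dom (u_k),$ and as the identity on all others.
Thus
\begin{equation}\label{Eq_Rk}
R_k - 1 = (\af (c_k) - 1) + u_k c_k - c_k u_k^*
   + u_k (\bt (c_k) - 1) u_k^*.
\end{equation}
This operator is in~$J,$ and similarly $R_k^{-1} - 1 \in J.$

Let $v \in S_k,$ and let $b$ be a bounded function supported
in $\supp (c_k).$
As in~(\ref{Eq_Chart}), we have $\pi (v) u_k b = u_k \pi (v) b.$
Transposing the same relation for $v^*$ gives
$b u_k^* \pi (v) = b \pi (v) u_k^*.$
So the commutators of $\pi (v)$ with $u_k b,$ $b u_k^*,$ and $u_k b u_k^*$
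all have norm at most $\| [\pi (v), b] \|.$
By~(\ref{Eq_Rk}) and the choice of~$\dt_k,$
\begin{equation}\label{Eq_RComm}
\| [R_k, \pi (v)] \| \leq 4 \cdot 2^{-k}
\qquad {\mbox{for $v \in S_k.$}}
\end{equation}

Together, the maps $u_k$ form a partial bijection $u$ of $Z \times \Nz$
which lowers the level and strictly increases the last coordinate.
Hence $Z \times \Nz$ is the disjoint union of the maximal \emph{chains}
$z_0, \, z_1 = u (z_0), \, \ldots, \, z_n = u (z_{n - 1}),$
and these are finite.
Set $C_0 = 1$ and $C_m = R_1 R_2 \cdots R_m.$
On each chain, $C_m$ is a product as in Lemma~\ref{L_Chain},
and is independent of $m$ for large~$m.$
So $\| C_m^{\pm 1} \| \leq 3,$ and $C_m$ and $C_m^{-1}$ converge strongly
to mutually inverse operators $C$ and $C^{-1}$ of norm at most~$3.$

If $z \in Z$ has level~$k,$ then $R_j e_z = e_z = e_z R_j^{-1}$ for $j > k.$
Therefore $C e_z = C_k e_z \in J$ and $e_z C^{-1} = e_z C_k^{-1} \in J.$
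This verifies condition~(\ref{P_Absorb_C}) of Proposition~\ref{P_Absorb}.
For $v \in S_{\infty},$ the differences
\[
C_m \pi (v) C_m^{-1} - C_{m - 1} \pi (v) C_{m - 1}^{-1}
 = C_{m - 1} [R_m, \pi (v)] C_m^{-1}
\]
are in~$J,$ and their norms are summable by~(\ref{Eq_RComm}).
So $C \pi (v) C^{-1} - \pi (v) \in J.$

\emph{Step~3: the operators $\io$ and~$\kp.$}
For $j \in \Nz,$ let $\widetilde{h}_j (\te, x)$ be $h_j (x)$ if $(\te, x)$
has level at most~$j,$ and zero otherwise.
Then $\widetilde{h}_j = 1$ on the support of $\widetilde{h}_{j - 1},$
and at each point of $Z$ this sequence is eventually~$1.$
For $j \in \N,$ set
$f_j = \big( \widetilde{h}_j - \widetilde{h}_{j - 1} \big)^{1/2}.$
These are finitely supported functions on~$Z,$ which we let act on~$E.$
They satisfy $\sum_j f_j^2 = 1,$ and $f_i f_j = 0$ when $| i - j | > 1.$
Moreover,
\begin{equation}\label{Eq_fComm}
\| [f_j, \pi (v)] \| \leq \big( 4^{-j} + 4^{- j + 1} \big)^{1/2}
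\qquad {\mbox{for $v \in S_{j - 1}.$}}
\end{equation}

Define $\io_j, \kp_j \in L (E)$ by
\begin{align*}
\io_j \dt_{(\te, x, n)}
 & = \card (\Te_j)^{- 1/p}
       \sum_{\et \in \Te_j} \dt_{(\et, x, w_{\te} (n))}, \\
\kp_j \dt_{(\et, x, w_{\te} (n))}
 & = \card (\Te_j)^{- 1/q} \dt_{(\te, x, n)}
 \qquad {\mbox{for $\et \in \Te_j,$}}
\end{align*}
with $\kp_j$ vanishing on all other basis vectors.
Then $\io_j$ is an isometry whose range is supported in level~$j,$
$\kp_j$ is a contraction which vanishes on the other levels,
and $\kp_j \io_j = 1.$
Both commute with every $\pi (a).$
Set
\[
\io = \sum_{j = 1}^{\infty} \io_j f_j
\andeqn
\kp = \sum_{j = 1}^{\infty} f_j \kp_j.
\]
In each series, the even terms and the odd terms converge strongly to
contractions.
So $\| \io \| \leq 2,$ $\| \kp \| \leq 2,$ and $\kp \io = \sum_j f_j^2 = 1.$
Every term of these series is in~$J,$ and only finitely many survive
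multiplication by $e_z$ on either side.
This verifies condition~(\ref{P_Absorb_I}) of Proposition~\ref{P_Absorb}.
By~(\ref{Eq_fComm}), $[\io, \pi (v)]$ and $[\kp, \pi (v)]$ are in $J$
for all $v \in S_{\infty}.$

\emph{Step~4: the range of~$C \io.$}
We define \emph{good} points of $\Te_k \times F_k$ by recursion on~$k.$
All points of $\Te_1 \times F_1$ are good.
A point $((\te', \om), \, x) \in \Te_{k + 1} \times F_{k + 1}$ is good if
$c_{\om} (x) = 1$ and $(\te', \ps_{\om}' (x))$ is good.
By induction, for each $x \in F_k$ the proportion of $\te \in \Te_k$ for
which $(\te, x)$ is not good is at most $\sum_{j < k} 2^{-j} \ep < \ep.$

Suppose $(\et, x)$ is good.
A point $z = (\et, x, w_{\te} (n))$ is not in the range of~$u,$
so is the first point of its chain.
All the matrices acting along this chain are $g (1),$
and its last point $z'$ is in $Z_0 \times \Nz.$
Thus $C \dt_z = \dt_{z'} \in P E.$

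Let $Q$ be the coordinate projection onto the points $(\et, x, n)$ for which
$(\et, x)$ is not good.
We have shown that $(1 - P) C \io = (1 - P) C Q \io.$
Since $f_j (\te, x) \neq 0$ implies $x \in F_j,$ for $\xi \in E$ we have
\[
\| Q \io \xi \|^p
 = \sum_{j = 1}^{\infty} \| Q \io_j f_j \xi \|^p
 \leq \ep \sum_{j = 1}^{\infty} \| f_j \xi \|^p
 \leq 2 \ep \| \xi \|^p.
\]
So $\| (1 - P) C \io \| \leq 6 \ep^{1/p} = \frac{1}{24},$
which is condition~(\ref{P_Absorb_Small}).

Proposition~\ref{P_Absorb} now gives $V \colon E \to P E$ such that
$V \pi (a) V^{-1} \in P J P$ for all $a \in S_{\infty},$
hence for all $a \in A.$
Identify $\Te \times \Nz$ with~$\Nz,$ so that $\pi (a)$ becomes
$a \otimes 1.$
We have $P J P = M_m (\OP{2})$ with $m = \card (Z_0).$
We finish by composing $V$ with the isometric bijection described after
Definition~\ref{D_O2}.
\end{proof}

\begin{cor}\label{C_Char}
Let $p \in [1, \infty).$
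A Banach algebra embeds in $\OP{2}$ if and only if it is separable and
embeds in $\Bu (X)$ for some bounded geometry space $X$ with property~A.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{T_Main}.
For necessity, $\OP{2}$ is separable, and $s_1$ and $s_2$ are partial
translations of the tree on $\Nz$ in which each $n > 0$ is joined to
$\lfloor n / 2 \rfloor.$
\end{proof}

Let $G$ be a locally compact Hausdorff \'etale groupoid,
and let $G_x$ be the set of arrows with source~$x.$
Recall (see~\cite{CGT}) that $\Fr (G)$ is the completion of
$C_{\mathrm{c}} (G)$ in the norm $\sup_x \| \pi_x (f) \|,$
where $\pi_x (f)$ is left convolution by $f$ on $l^p (G_x).$

\begin{cor}\label{C_Ex}
Let $p \in [1, \infty).$
The following algebras embed in~$\OP{2},$ unitally when they are unital:
\begin{enumerate}
\item\label{C_Ex_Tens}
$\OP{d_1} \otimes_p \OP{d_2} \otimes_p \cdots \otimes_p \OP{d_m},$
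for any $d_1, \ldots, d_m \geq 2.$
\item\label{C_Ex_Am}
$\Fr (G),$ for any second countable amenable locally compact Hausdorff
\'etale groupoid~$G.$
\item\label{C_Ex_Gp}
$\Fr (\Gm \ltimes Y),$ for any action of a countable exact group $\Gm$ on
a second countable locally compact Hausdorff space~$Y$;
in particular, $\Fr (\Gm).$
\end{enumerate}
\end{cor}

\begin{proof}
The algebra in~(\ref{C_Ex_Tens}) is generated by partial translations of
a product of $m$ trees.

For~(\ref{C_Ex_Am}), let $X$ be the union of the sets $G_x$ for $x$ in
a countable dense set of units.
Since $x \mapsto \| \pi_x (f) \|$ is lower semicontinuous,
$\Fr (G)$ acts isometrically and nondegenerately on $l^p (X).$
Choose symmetric compact sets $K_1 \subset K_2 \subset \cdots$ whose
interiors cover~$G,$ with $K_m K_n \subset K_{m + n}.$
For distinct $g, h \in X$ with the same source, let $d (g, h)$ be the least
$n$ with $g h^{-1} \in K_n$; if the sources differ, set $d (g, h) = \infty.$
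Each $K_n$ is covered by finitely many bisections, so $X$ has bounded
geometry, and $\Fr (G)$ is a separable subalgebra of $\Bu (X).$

Let $R \in \N$ and let $\ep > 0$ be small.
Amenability (Definition 5.6.13 of~\cite{BO}) provides a nonnegative function
$\mu \in C_{\mathrm{c}} (G)$ such that, for every $\gm \in K_R,$
with range~$x,$
\[
\Big| 1 - \sum_{k \in G_x} \mu (k) \Big| < \ep
\andeqn
\sum_{k \in G_x} | \mu (k) - \mu (k \gm) | < \ep.
\]
If $g \in X$ has the same range as some element of~$K_R,$ let $\nu_g$ be
the function $h \mapsto \mu (h g^{-1})$ on the fiber containing~$g,$
normalized to have sum~$1.$
Otherwise $B (g, R) = \{ g \},$ and we set $\nu_g = \dt_g.$
These measures show that $X$ has property~A.

In~(\ref{C_Ex_Gp}), the same representation acts on a disjoint union of
copies of~$\Gm.$
Give all copies the same proper right invariant metric,
and place them at infinite distance from each other.
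This space has property~A because $\Gm$ does.
\end{proof}

By Corollary~D of~\cite{GG}, when $p \neq 2$ the constant in
Theorem~\ref{T_Main} cannot be replaced by~$1.$

\section{Necessity of exactness}\label{Sec_Exact}

The embeddings in Section~\ref{Sec_O2} are implemented by similarities,
so they respect matrix norms.
We show that, for $p > 1,$ the algebra of a nonexact group has no such
embedding.

\begin{dfn}\label{D_Complete}
Write $M_n^p = L \big( l^p (\{ 1, \ldots, n \}) \big).$
Let $A$ and $B$ be closed algebras of operators on $l^p$~spaces.
A homomorphism $\ph \colon A \to B$ is a
\emph{completely isomorphic embedding} if there is $M$ such that
$M^{-1} \| x \| \leq \| (\ph \otimes \id) (x) \| \leq M \| x \|$
for all $n \in \N$ and $x \in A \otimes_p M_n^p.$
\end{dfn}

\begin{lem}\label{L_Compress}
Let $X$ be a bounded geometry space with property~A,
and let $a_1, \ldots, a_m \in \Bu (X).$
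Then there is a finite set $F \subset X$ such that, for all $n$ and all
contractions $b_1, \ldots, b_m \in M_n^p,$
\[
\Big\| \sum_{i = 1}^m a_i \otimes b_i \Big\|
 \leq \Big\| \sum_{i = 1}^m 1_F a_i 1_F \otimes b_i \Big\| + 1.
\]
\end{lem}

\begin{proof}
Approximate each $a_i$ to within $\frac{1}{4 m}$ by a linear combination
$\sum_{v \in S} \ld_{i, v} v,$ with $S$ as in Definition~\ref{D_Chart}.
Choose $\ep > 0$ with $\ep \sum_v | \ld_{i, v} | \leq \frac{1}{2 m}$
for all~$i,$ and let $F$ be as in Lemma~\ref{L_Tile}, with $\dt = 1.$
For a finite set $F' \subset X,$ take the charts given there and set
\[
\Phi (a) = \frac{1}{\card (\Om)} \sum_{\om \in \Om}
   1_{F'} \ps_{\om}^* (a \otimes 1) \ps_{\om} c_{\om} 1_{F'}.
\]
Then $\Phi \otimes \id$ is contractive for every~$n,$
and $\Phi (a) = \Phi (1_F a 1_F).$
By~(\ref{Eq_Chart}), $\| \Phi (v) - 1_{F'} v 1_{F'} \| \leq \ep$
for $v \in S.$
So $\| \Phi (a_i) - 1_{F'} a_i 1_{F'} \| \leq \frac{1}{m}.$
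This proves the inequality with $1_{F'} a_i 1_{F'}$ in place of $a_i$
on the left.
Let $F'$ increase to~$X.$
\end{proof}

We use the following theorem of Elek~\cite{El}.
A graph of bounded degree has property~A provided that for every $\ep > 0$
there is $k$ such that every nonempty finite subgraph contains a nonempty
set $W$ of at most $k$ vertices which is joined to the rest of the subgraph
by at most $\ep \card (W)$ edges.
(By repeatedly removing such sets, one sees that this condition says that
the finite subgraphs form a hyperfinite family.)

\begin{thm}\label{T_Exact}
Let $p \in (1, \infty)$ and let $\Gm$ be a countable group.
Then the following are equivalent:
\begin{enumerate}
\item\label{T_Exact_1}
$\Gm$ is exact.
\item\label{T_Exact_2}
$\Fr (\Gm) \otimes 1 \subset L (l^p (\Gm \times \Nz))$ is similar to
a unital subalgebra of~$\OP{2}.$
\item\label{T_Exact_3}
There is a completely isomorphic embedding of $\Fr (\Gm)$ in~$\OP{2}.$
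\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{T_Main} shows that (\ref{T_Exact_1})
implies~(\ref{T_Exact_2}), which clearly implies~(\ref{T_Exact_3}).
Assume~(\ref{T_Exact_3}), with $\ph$ and $M$ as in
Definition~\ref{D_Complete}.
Let $\ld$ be the left regular representation, and set $M_1 = M (M + 1) + 1.$

We claim that for every finite $K \subset \Gm$ there is a finite
$F \subset \Gm$ such that
\begin{equation}\label{Eq_Loc}
\Big\| \sum_{g \in K} \ld_g \otimes b_g \Big\|
 \leq M_1 \Big\| \sum_{g \in K} 1_F \ld_g 1_F \otimes b_g \Big\|
\end{equation}
for all $n$ and all $b_g \in M_n^p.$
Suppose not.
Choose finite sets $F_m \supset K \cup \{ 1 \}$ increasing to~$\Gm,$
and matrices $b_g^{(m)}$ violating~(\ref{Eq_Loc}) for~$F_m,$ scaled so that
the norm on the right is~$1.$
Then $\| b_g^{(m)} \| \leq 1.$
Let $b_g$ be the ultraproduct of these matrices along a free ultrafilter.
It acts on an ultraproduct of $L^p$~spaces,
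which is an $L^p$~space~\cite{Hn}.
We have $\big\| \sum_g 1_F \ld_g 1_F \otimes b_g \big\| \leq 1$ for every
finite~$F,$ so $\big\| \sum_g \ld_g \otimes b_g \big\| \leq 1.$
The identity of an $L^p$~space is a strong limit of contractive projections
whose ranges are finite dimensional $L^p$~spaces.
Therefore $\big\| \sum_g \ph (\ld_g) \otimes b_g \big\| \leq M.$
Apply Lemma~\ref{L_Compress} to the elements $\ph (\ld_g)$ and the tree in
the proof of Corollary~\ref{C_Char}, getting a finite set $D \subset \Nz.$
Along the ultrafilter,
\[
M^{-1} M_1
 \leq \lim_m \Big\| \sum_{g \in K} \ph (\ld_g) \otimes b_g^{(m)} \Big\|
 \leq \Big\| \sum_{g \in K} 1_D \ph (\ld_g) 1_D \otimes b_g \Big\| + 1
 \leq M + 1.
\]
This contradiction proves the claim.

It suffices to show that every finitely generated subgroup of $\Gm$
is exact.
We verify Elek's condition for its Cayley graph, with edges $\{ x, g x \}$
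for $g$ in a finite symmetric generating set $K_0$ not containing~$1.$
Let $Y$ be a nonempty finite subgraph.
Let $T$ be the symmetric stochastic matrix on $Y$ whose off diagonal entries
are $(2 \card (K_0))^{-1}$ at the edges of $Y$ and zero elsewhere.
Then $\| T^n \| = 1$ on $l^p (Y)$ for all~$n.$

Let $\ep > 0.$
There is $M_2,$ depending only on $p,$ $\ep,$ and $\card (K_0),$ such that
\begin{equation}\label{Eq_Jensen}
\sum_{y \sim x} | \zt (x)^p - \zt (y)^p |
 \leq \ep \, T (\zt^p) (x)
   + M_2 \big[ T (\zt^p) (x) - (T \zt) (x)^p \big]
\end{equation}
for all $\zt \geq 0$ and $x \in Y.$
Indeed, normalize so that $T (\zt^p) (x) = 1.$
The values of $\zt$ at $x$ and its neighbors then range over one of finitely
many compact sets.
By strict convexity, the expression in brackets is positive,
hence bounded below, where the left hand side is at least~$\ep.$

Choose $n$ with $M_2 \big( 1 - M_1^{- p / n} \big) \leq \ep.$
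Set $K = (K_0 \cup \{ 1 \})^n,$ and let $F$ be as in the claim.
These choices do not depend on~$Y.$
Let $b_g$ agree with $T^n$ at the entries $(g x, x)$ and vanish elsewhere.
For $k \in \Gm,$ the operator $\sum_{g \in K} \ld_g \otimes b_g$ acts as
$T^n$ on $l^p \big( \{ (x k, x) \colon x \in Y \} \big),$
and these sets partition $\Gm \times Y.$
So~(\ref{Eq_Loc}) shows that the compression of $T^n$ to some set
$Y \cap F k^{-1}$ has norm at least $M_1^{-1}.$
Hence there is a nonzero $\xi \geq 0,$ supported on at most $\card (F)$
points, with $\| T^n \xi \| \geq M_1^{-1} \| \xi \|.$
For some $j < n,$ the vector $\zt = T^j \xi$ satisfies
$\| T \zt \| \geq M_1^{- 1/n} \| \zt \|.$
Summing~(\ref{Eq_Jensen}) over~$x,$ which counts each edge twice, gives
\[
\sum_{{\mathrm{edges}} \, \{ x, y \}} | \zt (x)^p - \zt (y)^p |
 \leq \ep \sum_{x \in Y} \zt (x)^p.
\]
Writing both sides as integrals over level sets, we find $r > 0$ such that
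$W = \{ x \colon \zt (x)^p > r \}$ is nonempty and is joined to
$Y \setminus W$ by at most $\ep \card (W)$ edges.
Finally, $\card (W) \leq \card (K) \card (F).$
\end{proof}

\section{Embeddings in spatial $L^p$~AF algebras}\label{Sec_AF}

Throughout this section, $p \in (1, \infty).$
The absorption in Proposition~\ref{P_Absorb} is not available in a finite
algebra, but Lemma~\ref{L_Chain} can still be combined with averaging.
We use this to keep the similarities bounded in the construction of
\cite{PV} and~\cite{Pm}, which cuts long cycles into short ones.

\begin{ntn}\label{N_Move}
Let $Z$ be a finite set, and let $E, H \subset Z$ be disjoint.
Suppose that $H$ is partitioned into nonempty sets $H_z,$ for $z \in E,$
which we call \emph{cells}.
Define an isometry $\io \colon l^p (E) \to l^p (Z)$ and a contraction
$\kp \colon l^p (Z) \to l^p (E)$ by
\[
\io \dt_z = \card (H_z)^{- 1/p} 1_{H_z}
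\andeqn
(\kp \xi) (z) = \card (H_z)^{- 1/q} \sum_{x \in H_z} \xi (x).
\]
Let $c \colon E \to [0, 1],$ and let $D \in L (l^p (E))$ be invertible with
$\| D^{\pm 1} \| \leq 2.$
Set
\[
M (c, D) = \begin{pmatrix} c & \bt (c) D \\ - \af (c) & c D \end{pmatrix}.
\]
Let $G \in L (l^p (Z))$ act as $M (c, D)$ on
$l^p (E) \oplus \io (l^p (E)),$ and as the identity on the complementary
subspace $\ker (1_E) \cap \ker (\kp).$
We call $G$ an \emph{exchange based on $(E, H)$}.
\end{ntn}

\begin{lem}\label{L_Exchange}
Set $\ep = 6^{- \max (p, q)}.$
For $k = 1, \ldots, n,$ let $G_k \in L (l^p (Z))$ be an exchange based on
$(E_k, H_k).$
Set $E = \bigcup_k E_k.$
Assume:
\begin{enumerate}
\item\label{L_Exchange_1}
$(E_k \cup H_k) \cap H_j = \varnothing$ whenever $j < k.$
\item\label{L_Exchange_2}
In every cell of every $H_k,$ the proportion of points lying in $E$ is
at most~$\ep.$
\end{enumerate}
Then $\| (G_1 G_2 \cdots G_n)^{\pm 1} \| \leq 84.$
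\end{lem}

\begin{proof}
Let $I$ be the disjoint union of the sets~$E_k.$
Since the sets $H_k$ are disjoint, the operators of Notation~\ref{N_Move}
combine to give an isometry $\io \colon l^p (I) \to l^p (Z),$
a contraction $\kp \colon l^p (Z) \to l^p (I),$
and $D \in L (l^p (I))$ with $\| D \| \leq 2.$
By~(\ref{L_Exchange_2}), $\| 1_E \io \| \leq \frac{1}{6}.$

Define an operator $K$ on $l^p (Z) \oplus_p l^p (I)$ as follows.
For $k = n, \, n - 1, \, \ldots, \, 1$ in turn, apply $M (c_k, 1)$ to the
coordinates in $E_k \subset Z$ and those in the copy of $E_k$ in~$I.$
Up to signs and a permutation of the output coordinates, $K$ is a direct sum,
over $z \in Z,$ of products as in Lemma~\ref{L_Chain}.
So $\| K \| \leq 3.$
Moreover, $K$ is the identity on $l^p (Z \setminus E).$

Let $\xi \in l^p (Z),$ set $r = \kp \xi,$ and apply $G_n, \ldots, G_1$
to $\xi$ in turn, ending with a vector~$\et.$
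By~(\ref{L_Exchange_1}), the coordinates in $H_k$ have not been touched
when $G_k$ is reached.
So $G_k$ applies $M (c_k, D_k)$ to the current coordinates in $E_k$
and to $r |_{E_k}.$
Call the second component of the result~$w_k,$ and set $w = (w_k)_k.$
The effect of $G_k$ on $H_k$ is to add the restriction of $\io (w - r).$
This precedes every other step involving points of~$H_k,$
so it may be done at the outset.
Thus
\[
(\et, w) = K \big( \xi - \io r + \io w, \, D r \big).
\]
It follows that
$\| w \| \leq 12 \| \xi \| + 3 \| 1_E \io w \|
 \leq 12 \| \xi \| + \frac{1}{2} \| w \|.$
So $\| w \| \leq 24 \| \xi \|,$ and
$\| \et \| \leq 12 \| \xi \| + 3 \| w \| \leq 84 \| \xi \|.$

The inverse transpose of $M (c, D)$ is obtained by interchanging $\af$
and~$\bt$ and replacing $D$ by its inverse transpose.
So the inverse transpose of $G_k$ is an exchange on $l^q (Z)$ with the same
sets and cells.
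The estimate just proved, with $q$ in place of~$p,$ bounds the inverse.
\end{proof}

Let $h$ be a homeomorphism of a compact metric space~$Y.$
The (reduced) crossed product $F^p (\Z, Y, h)$ is the completion of the
algebra of finite sums $a = \sum_n f_n u^n,$ with $f_n \in C (Y)$ and
$u f u^{-1} = f \circ h^{-1},$ in the norm $\sup_{y} \| \pi_y (a) \|.$
Here $\pi_y$ acts on $l^p (\Z)$ by $\pi_y (f) \dt_j = f (h^j (y)) \dt_j$
and $\pi_y (u) \dt_j = \dt_{j + 1}.$
Direct limits of finite direct sums of algebras $M_n^p,$ under maps which
are block diagonal up to permutations of the coordinates, are
spatial $L^p$~AF algebras in the sense of~\cite{PhV}.

\begin{thm}\label{T_AF}
Let $p \in (1, \infty),$ and let $h$ be a minimal homeomorphism of an
infinite compact metric space~$Y.$
Then $F^p (\Z, Y, h)$ embeds unitally in a spatial $L^p$~AF algebra.
\end{thm}

\begin{proof}
The system $(Y, h)$ is a factor of a minimal homeomorphism of the Cantor
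set (take a minimal subset of a zero dimensional extension), and a factor map
induces a unital isometric inclusion of crossed products.
So we may assume that $Y$ is the Cantor set.

\emph{Step~1: paths and time intervals.}
Let $\sm$ be the operator $\dt_{i + 1} \mapsto \dt_i$ on $l^p (\Z / m \Z).$
It is a product of two involutive permutations.
Such an involution $\sm_0$ is joined to $1$ by the path
$\frac{1}{2} (1 + \sm_0) + \frac{1}{2} e^{\pi i t} (1 - \sm_0),$
whose values and their inverses have norm at most $\sqrt{2}.$
So $\sm$ is joined to $1$ by a path of operators $D$ with
$\| D^{\pm 1} \| \leq 2,$ with Lipschitz constant independent of~$m.$
Starting from $M (1, 1) = 1,$ decrease the scalar $c$ to~$0,$
jump from $D = 1$ to $D = \sm,$ move $D$ back to~$1,$
and increase $c$ to~$1.$
We conclude that for each $k$ there is~$l_k,$ independent of~$m,$
and there is a sequence $M_0, \ldots, M_{l_k}$ of operators of the form
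$M (c, D),$ with $M_0 = M_{l_k} = 1,$ such that
\begin{equation}\label{Eq_Path}
M_{r + 1} = \diag (\sm, 1) M_r
\end{equation}
for one value of~$r,$ called the \emph{cut},
and $\| M_{r + 1} - M_r \| \leq 2^{-k}$ for all others.

With $\ep$ as in Lemma~\ref{L_Exchange}, choose finite sets $\Om_k$ with
$\sum_k \card (\Om_k)^{-1} \leq \ep.$
Let $\Gm_1$ be a one point set, and set
\[
\Gm_{k + 1} = \Gm_k \times \Om_k,
\qquad
\Ld_k = \{ 0, 1, \ldots, 2^k - 1 \},
\andeqn
\Te_k = \Gm_k \times \Ld_k.
\]
Choose intervals $I_1 < I_2 < \cdots$ in $\N$ such that $I_k$ is a disjoint
union of intervals $I_{\te},$ for $\te \in \Te_{k + 1},$
each with $l_k + 1$ points.
Order these so that, for fixed $\om$ and~$\ld,$ the union
$I_{\om, \ld} = \bigcup_{\gm \in \Gm_k} I_{((\gm, \om), \ld)}$
is an interval.

\emph{Step~2: towers.}
By Theorem~4.2 of~\cite{HPS}, there is a nested sequence of
Kakutani-Rokhlin partitions which generate the topology of $Y$ and whose
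bases $Y_k$ decrease to a point.
Let $\cT_k$ be the set of towers of the $k$th partition,
and let $| \ta |$ be the height of $\ta.$
Using minimality, we pass to a subsequence for which:
\begin{itemize}
\item
$| \ta | > \max (I_{k + 1}) + 1$ for all $\ta \in \cT_k.$
\item
All floors of towers in $\cT_k,$ and all the sets $h^t (Y_k)$ for
$0 \leq t \leq \max (I_k),$ have diameter at most~$2^{-k}.$
\item
Each tower in $\cT_{k + 1}$ runs through each tower in $\cT_k$
at least $2^{k + 1}$ times.
\end{itemize}
For $\ta \in \cT_k,$ fix $y_{\ta}$ in its base, and set
$Z_{\ta} = \{ 0, \ldots, | \ta | - 1 \} \times \Te_k.$
Let $Z_k$ be the disjoint union of these sets, and set
$A_k = \bigoplus_{\ta \in \cT_k} L (l^p (Z_{\ta})).$
On $l^p (Z_{\ta}),$ let $\ph_k (u)$ be the cyclic shift $t \mapsto t + 1$
of the floor number, and let $\ph_k (f)$ be multiplication by
$f (h^t (y_{\ta})).$

\emph{Step~3: the connecting maps.}
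Fix $\ta \in \cT_{k + 1}.$
It runs successively through towers $\ta_1, \ldots, \ta_m \in \cT_k.$
Label its floors by pairs $(i, t),$ with $0 \leq t < | \ta_i |,$
and read $i$ modulo~$m.$
Choose $\mu (i, \ld) \in \Ld_k,$ for $1 \leq i \leq m$ and
$\ld \in \Ld_{k + 1},$ such that $\mu (i, \ld) = 0$ if $i = 1$ or $\ld = 0,$
and such that, for each $\ta' \in \cT_k,$ the function $\mu$ takes every
value equally often on $\{ (i, \ld) \colon \ta_i = \ta' \}.$
This is possible: if $\ta'$ occurs $m'$ times, then each value must be taken
$2 m'$ times, and at most $m' + 2^{k + 1} \leq 2 m'$ zeros are prescribed.

For $\te = ((\gm, \om), \ld) \in \Te_{k + 1},$ index the sequence of Step~1
by~$I_{\te},$ and let $t_{\te} \in I_{\te}$ be the cut.
Using the coordinate~$t,$ identify
\[
\big\{ (i, t, \te) \colon t > t_{\te} \big\}
 \cup \big\{ (i + 1, \, t, \, \te) \colon t \leq t_{\te} \big\}
\subset Z_{\ta}
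\]
with the subset
$\{ 0, \ldots, | \ta_i | - 1 \} \times \{ (\gm, \, \mu (i, \ld)) \}$
of~$Z_{\ta_i}.$
By the choice of~$\mu,$ these sets can be grouped so as to express $Z_{\ta}$
as a disjoint union of copies of the sets $Z_{\ta'},$ for $\ta' \in \cT_k.$
This defines a unital isometric block diagonal map $A_k \to A_{k + 1},$
which we treat as an inclusion.
Let $A$ be the direct limit.

If $f$ has Lipschitz constant at most~$1,$ then
$\| \ph_{k + 1} (f) - \ph_k (f) \| \leq 2^{-k}.$
The permutations $\ph_k (u)$ and $\ph_{k + 1} (u)$ agree,
except that $\ph_k (u)$ sends $(i + 1, \, t_{\te}, \, \te)$
to $(i, \, t_{\te} + 1, \, \te).$

\emph{Step~4: the exchanges.}
In each $Z_{\ta},$ for $\ta \in \cT_{k + 1},$ let $E_k$ consist of the
points $(i, t, \te)$ with $t \in I_{\te}.$
If $\ld$ is the last coordinate of~$\te,$ take the cell of this point to be
\[
\{ (i, t) \} \times \Gm_{k + 1} \times \{ \ld' \},
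\qquad {\mbox{where $\ld' = \min (\{ 1, 2 \} \setminus \{ \ld \}).$}}
\]
Since $t$ determines~$\te,$ the cells are disjoint from each other
and from~$E_k.$
Let $H_k$ be their union.
Let $G_k \in A_{k + 1}$ be the exchange based on $(E_k, H_k)$ which, for each
$\ta$ and each $t \in I_{\te},$ acts in the variable $i$ by the term
indexed by $t$ in the sequence of Step~1.

For $t \in I_k,$ consider the slice $\{ (i, t, \te) \colon i \in \Z / m \Z,
\ \te \in \Te_{k + 1} \}$ of~$Z_{\ta}.$
The operator $G_k$ preserves these slices.
It is the identity off them, and on those for which $t$ is an endpoint of
some~$I_{\te}.$
Both $\ph_k (u)$ and $\ph_{k + 1} (u)$ carry each slice to the next.
At a cut, their discrepancy is exactly compensated by~(\ref{Eq_Path}).
Therefore
\begin{equation}\label{Eq_Intu}
\| G_k \ph_{k + 1} (u) - \ph_k (u) G_k \| \leq 2^{-k}.
\end{equation}
If $f$ has Lipschitz constant at most~$1,$ then $\ph_k (f)$ is within
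$2^{-k}$ of a function which is constant on each slice.
Hence
\begin{equation}\label{Eq_Intf}
\| G_k \ph_{k + 1} (f) - \ph_k (f) G_k \| \leq 3 \cdot 2^{-k} \| G_k \|.
\end{equation}

\emph{Step~5: boundedness.}
For $k < n,$ the element $G_k \in A_n$ is an exchange on $l^p (Z_n),$ based
on the unions of the copies of $E_k$ and~$H_k.$
Let $E^{(n)}$ and $H^{(n)}$ be the unions of these sets over $k < n.$
We claim:
\begin{enumerate}
\item\label{Cl_H}
No point of $H^{(n)}$ has $\ld = 0$ or has floor number in~$I_n.$
\item\label{Cl_E}
For each floor and each $\ld \in \Ld_n,$ the proportion of $\gm \in \Gm_n$
for which the corresponding point is in $E^{(n)}$ is at most
$\sum_{k < n} \card (\Om_k)^{-1}.$
\end{enumerate}
Both statements are trivial for $n = 1.$
Assume them for~$n.$

A point of $Z_{n + 1}$ with floor number in $I_{n + 1}$ has $i = 1$ and
$t > \max (I_n).$
Such points, and points with $\ld = 0,$ are not in~$H_n.$
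By the choice of~$\mu,$ they are copies of points of $Z_n$ with $\ld = 0.$
This gives~(\ref{Cl_H}) for $n + 1.$

Now fix $(i, t)$ and $\ld \in \Ld_{n + 1}.$
For all but at most one $\om \in \Om_n,$ we have $t \not\in I_{\om, \ld}.$
For such~$\om,$ the points $\big( i, \, t, \, ((\gm, \om), \ld) \big),$
for $\gm \in \Gm_n,$ are not in~$E_n,$ and lie on the same side
of their cuts.
So they are copies of the points of $Z_n$ with one fixed floor and one fixed
last coordinate.
This gives~(\ref{Cl_E}) for $n + 1,$ and proves the claim.

The points of $E_k \cup H_k$ are copies of points of $Z_k$ with floor number
in~$I_k.$
So statement~(\ref{Cl_H}) gives the first hypothesis of
Lemma~\ref{L_Exchange}.
In particular, $H_k$ can meet $E_j$ only for $j < k.$
Statement~(\ref{Cl_E}), for $k + 1,$ then gives the second hypothesis.
Thus $V_n = G_1 G_2 \cdots G_{n - 1} \in A_n$ satisfies
$\| V_n^{\pm 1} \| \leq 84.$

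\emph{Step~6: the limit.}
For $x = u$ or $x \in C (Y),$ we have
\[
V_{k + 1} \ph_{k + 1} (x) V_{k + 1}^{-1} - V_k \ph_k (x) V_k^{-1}
 = V_k \big( G_k \ph_{k + 1} (x) - \ph_k (x) G_k \big) V_{k + 1}^{-1}.
\]
By (\ref{Eq_Intu}), (\ref{Eq_Intf}), and density of the Lipschitz functions,
$\ph (x) = \lim_k V_k \ph_k (x) V_k^{-1}$ exists in~$A.$
The element $\ph (u)$ is invertible, since the inverses of its approximants
are bounded.
Since $y_{\ta}$ and $h^{| \ta |} (y_{\ta})$ are both in $Y_k$ for
$\ta \in \cT_k,$ we have
$\| \ph_k (u) \ph_k (f) \ph_k (u)^{-1} - \ph_k (f \circ h^{-1}) \| \to 0.$
So $\ph$ extends to a unital homomorphism on the finite sums
$a = \sum_{| n | \leq N} f_n u^n,$ with
$\ph (a) = \lim_k V_k a_k V_k^{-1}$ for
$a_k = \sum_n \ph_k (f_n) \ph_k (u)^n.$

Suppose $\ta \in \cT_k$ and $| \ta | > 2 N.$
On $l^p (Z_{\ta}),$ the operator $a_k$ is a direct sum of copies of the sum
of three blocks of $\pi_{y_{\ta}} (a),$ namely those with rows
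$[0, | \ta |)$ and columns $[j | \ta |, \, (j + 1) | \ta |)$
for $j = -1, 0, 1.$
So $\| a_k \| \leq 3 \| a \|$ for large~$k.$
The compression of this sum to $[N, \, | \ta | - N)$ is the corresponding
compression of $\pi_{y_{\ta}} (a).$
By minimality, all sufficiently long orbit segments meet any given nonempty
open set, so the norms of these compressions tend to $\| a \|.$
We conclude that
\[
84^{-2} \| a \| \leq \| \ph (a) \| \leq 3 \cdot 84^2 \| a \|.
\]
Thus $\ph$ extends to an embedding of $F^p (\Z, Y, h)$ in~$A.$
\end{proof}

\begin{cor}\label{C_Rot}
Let $p \in (1, \infty).$
Every $L^p$~irrational rotation algebra embeds unitally in a spatial
$L^p$~AF algebra.
The crossed product by the dyadic odometer, and hence $\Fr (\Z),$
embeds unitally in the spatial $L^p$~UHF algebra of type~$2^{\infty}.$
\end{cor}

\begin{proof}
The first statement is a special case of Theorem~\ref{T_AF}.
For the second, in its proof take each $\cT_k$ to consist of one tower whose
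height is a power of~$2,$ and take each $\card (\Om_k)$ to be a power of~$2.$
\end{proof}

The description in Corollary~\ref{C_Char} is geometric.
We have an intrinsic description only for group algebras,
and two of our theorems omit $p = 1.$

\begin{qst}\label{Q_Intrinsic}
Let $A$ be a separable closed subalgebra of $L (l^p (\Nz)).$
Suppose that its finite dimensional subspaces embed completely
isomorphically in algebras~$M_n^p,$ with constants arbitrarily close to~$1.$
Does $A$ embed in~$\OP{2}$?
\end{qst}

\begin{qst}\label{Q_One}
Do Theorem~\ref{T_Exact} and Theorem~\ref{T_AF} hold for $p = 1$?
\end{qst}

\begin{thebibliography}{99}

\bibitem{Bg} I.~D.\ Berg,
\emph{On approximation of normal operators by weighted shifts},
Michigan Math.\ J.\ \textbf{21} (1974), 377--383.

\bibitem{Bd} M.~T.\ Boedihardjo,
\emph{Similarity of operators on $l^p$}, preprint, 2017.

\bibitem{Br} A.~Z.\ Broder,
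\emph{On the resemblance and containment of documents},
in: Compression and Complexity of Sequences 1997, IEEE, 21--29.

\bibitem{BNSWW} J.~Brodzki, G.~A.\ Niblo, J.~\v{S}pakula, R.~Willett,
and N.~Wright, \emph{Uniform local amenability},
J.\ Noncommut.\ Geom.\ \textbf{7} (2013), 583--603.

\bibitem{BO} N.~P.\ Brown and N.~Ozawa,
\emph{C*-Algebras and Finite-Dimensional Approximations},
Grad.\ Stud.\ Math.\ \textbf{88}, Amer.\ Math.\ Soc., 2008.

\bibitem{CGT} Y.~Choi, E.~Gardella, and H.~Thiel,
\emph{Rigidity results for $L^p$-operator algebras and applications},
Adv.\ Math.\ \textbf{452} (2024), 109747.

\bibitem{El} G.~Elek,
\emph{Uniform local amenability implies Property~A},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{149} (2021), 2573--2577.

\bibitem{GG} E.~Gardella and J.~Gundelach,
\emph{Embeddings of $L^p$-operator algebras}, arXiv:2601.15204.

\bibitem{Hn} S.~Heinrich,
\emph{Ultraproducts in Banach space theory},
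J.\ reine angew.\ Math.\ \textbf{313} (1980), 72--104.

\bibitem{HPS} R.~H.\ Herman, I.~F.\ Putnam, and C.~F.\ Skau,
\emph{Ordered Bratteli diagrams, dimension groups and topological dynamics},
Internat.\ J.\ Math.\ \textbf{3} (1992), 827--864.

\bibitem{HR} N.~Higson and J.~Roe,
\emph{Amenable group actions and the Novikov conjecture},
J.\ reine angew.\ Math.\ \textbf{519} (2000), 143--153.

\bibitem{Kr} E.~Kirchberg,
\emph{On subalgebras of the CAR-algebra},
J.\ Funct.\ Anal.\ \textbf{129} (1995), 35--63.

\bibitem{KP} E.~Kirchberg and N.~C.\ Phillips,
\emph{Embedding of exact C*-algebras in the Cuntz
algebra~${\mathcal{O}}_2$},
J.\ reine angew.\ Math.\ \textbf{525} (2000), 17--53.

\bibitem{PhCz} N.~C.\ Phillips,
\emph{Analogs of Cuntz algebras on $L^p$~spaces}, arXiv:1201.4196.

\bibitem{PhSm} N.~C.\ Phillips,
\emph{Simplicity of UHF and Cuntz algebras on $L^p$~spaces},
arXiv:1309.0115.

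\bibitem{PhAm} N.~C.\ Phillips,
\emph{Isomorphism, nonisomorphism, and amenability of $L^p$~UHF algebras},
arXiv:1309.3694.

\bibitem{PhV} N.~C.\ Phillips and M.~G.\ Viola,
\emph{Classification of $L^p$~AF algebras}, arXiv:1707.09257.

\bibitem{Pm} M.~Pimsner,
\emph{Embedding some transformation group C*-algebras into AF-algebras},
Ergodic Theory Dynam.\ Systems \textbf{3} (1983), 613--626.

\bibitem{PV} M.~Pimsner and D.~Voiculescu,
\emph{Imbedding the irrational rotation C*-algebra into an AF-algebra},
J.\ Operator Theory \textbf{4} (1980), 201--210.

\bibitem{Yu} G.~Yu,
\emph{The coarse Baum-Connes conjecture for spaces which admit a uniform
embedding into Hilbert space},
Invent.\ Math.\ \textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
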